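\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newcommand{\size}[1]{\left \vert #1 \right \vert}
\newcommand{\ceil}[1]{\left \lceil #1 \right \rceil}
\newcommand{\floor}[1]{\left \lfloor #1 \right \rfloor}
\newcommand{\expect}[1]{\mathbb{E} \left [ #1 \right ]}
\newcommand{\ip}[2]{\left \langle #1, #2 \right \rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cg}{\chi'_g}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Game chromatic index and maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the edge-coloring game, Maker and Breaker take turns properly coloring the edges of a graph $G$ from a fixed palette. Maker wins if every edge receives a color. The least number of colors with which she can force a win is the {\em game chromatic index} $\cg(G)$, which is trivially at most $2\Delta(G)-1$. In 2008, Beveridge, Bohman, Frieze, and Pikhurko conjectured that $\cg(G) \le (2-c)\Delta(G)$ for an absolute constant $c>0$. This was previously known when $\Delta(G)$ is at least a large multiple of $\ln \size{V(G)}$.

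We prove the conjecture, showing that $\cg(G) \le \ceil{1.98\Delta(G)}$ whenever $\Delta(G)$ exceeds an absolute constant. The result extends to list colorings and, with a smaller saving, to multigraphs. Maker plans fractional moves and converts them into real ones while keeping the discrepancy small. By guiding this conversion with the independence polynomial, we make the discrepancy independent of the order of the graph.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a league has a list of matches to schedule, and that no team can play twice on one day. If each team has at most $\Delta$ matches, all against different opponents, then by Vizing's theorem a careful organizer needs only $\Delta+1$ days. Even a careless organizer, who assigns the matches one by one to arbitrary feasible days, succeeds with $2\Delta-1$ days, since a match conflicts with at most $2\Delta-2$ others. Now suppose that the careful organizer must take turns with a hostile one. Can she still do substantially better than $2\Delta-1$?

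This question is modeled by the {\em edge-coloring game} on a graph $G$ with $k$ colors. Two players, Maker and Breaker, move alternately, beginning with Maker. A move consists of giving an uncolored edge a color that does not yet appear at either of its endpoints. Breaker wins if some uncolored edge is left with no legal color, and Maker wins if all edges get colored. The least $k$ for which Maker has a winning strategy is the {\em game chromatic index} of $G$, denoted $\cg(G)$. Clearly $\Delta(G) \le \cg(G) \le 2\Delta(G)-1$.

For example, play with two colors on a path with four edges. Whichever edge Maker colors first, Breaker can give the other color to an edge two steps away, and the edge between them can never be colored. Hence this path has game chromatic index $3$.

The game is the edge version of the coloring game of~\cite{Bod} (see~\cite{BGKZ} for a survey), and was first studied in~\cite{LSX,CZ}. For sparse graphs, $\cg(G)$ is close to $\Delta(G)$; see~\cite{EFHK,And} for forests, \cite{CZ} for graphs of bounded degeneracy, and~\cite{BG} for graphs of bounded arboricity. In general it is not: Beveridge, Bohman, Frieze, and Pikhurko~\cite{BBFP} constructed graphs of arbitrarily large maximum degree with $\cg(G) \ge 1.008\Delta(G)$. They also showed that for every $\mu>0$ there is $c>0$ such that $\cg(G) \le (2-c)\Delta(G)$ for all $n$-vertex graphs with $\Delta(G) \ge (1/2+\mu)n$, and they conjectured that a bound of this form holds for every graph. The best result to date is due to Keusch~\cite{Keu}, who proved such a bound when $\Delta(G) \ge C \ln n$ for a large constant $C$. His strategy for Maker is random, and the assumption on $\Delta(G)$ permits a union bound over the whole graph. It leaves open, for instance, the case of large regular graphs of fixed degree.

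Our description of Maker's strategy in terms of fractional moves echoes a technique that Kinnersley and Pra{\l}at~\cite{KP} used to compare the brushing game with its fractional version (see also~\cite{BKP}). A player splits each move into small pieces in an imagined game, and then chooses a real move greedily so that the {\em discrepancy} between the two games stays small. The remaining disagreements are corrected separately at negligible cost. The discrepancy bound in~\cite{KP} is $O(\ln n)$, which is again too large for our purposes. We use a rule whose guarantee depends only on local parameters.

All graphs in this paper are finite and simple, and all multigraphs are finite and loopless. We write $e=uv$ to indicate that $e$ has endpoints $u$ and $v$, even when there are parallel edges. Undefined terminology follows~\cite{West}.

\subsection{Main results}

Our main theorem allows each edge to have its own list of permitted colors. The ordinary game is the case in which all lists are equal.

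\begin{theorem}\label{thm:main}
There is a constant $\Delta_0$ with the following property. If $G$ is a graph with maximum degree $\Delta \ge \Delta_0$, and every edge has a list of at least $1.98\Delta$ colors, then Maker wins the edge-coloring game. In particular,
$$
\cg(G) \le \ceil{1.98\Delta}.
$$
\end{theorem}

The same strategy handles parallel edges, at the expense of the constant.

\begin{theorem}\label{thm:multi}
Theorem~\ref{thm:main} holds for multigraphs if $1.98$ is replaced by $2-10^{-10}$.
\end{theorem}

For bounded $\Delta$, the trivial bound $2\Delta-1$ already has the form $(2-c)\Delta$. Thus the conjecture of Beveridge, Bohman, Frieze, and Pikhurko follows.

\begin{corollary}\label{cor:conjecture}
There is a constant $c>0$ such that $\cg(G) \le (2-c)\Delta(G)$ for every graph or multigraph $G$ with at least one edge.
\end{corollary}

These results remain true if Breaker moves first or may pass. We do not expect the constant $1.98$ to be optimal; by~\cite{BBFP}, it cannot be lowered below $1.008$.

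In Section~\ref{sec:pre} we prove the local discrepancy bound. Section~\ref{sec:strategy} presents Maker's strategy, and Theorems~\ref{thm:main} and~\ref{thm:multi} are proved in Section~\ref{sec:large}.

\section{Preliminaries and the rounding game}\label{sec:pre}

We first define the coloring game in the generality that we need.

\begin{definition}
Let $G$ be a multigraph in which each edge $e$ has a finite {\em list} $L(e)$ of colors. At any point of the {\em edge-coloring game} on $G$, let $C(v)$ denote the set of colors on the edges at $v$, and call $\size{C(v)}$ the {\em load} of $v$. The colors {\em available} for an uncolored edge $e=uv$ are those in $L(e) \setminus (C(u) \cup C(v))$. If there are none, then $e$ is {\em blocked}.

Initially all edges are uncolored. The players alternate turns, with either one starting. On her turn, Maker gives some uncolored edge an available color. On his turn, Breaker does the same or passes. The game ends as soon as some edge is blocked, in which case Breaker wins, or all edges are colored, in which case Maker wins.
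\end{definition}

Maker will treat the edges at each vertex in an order fixed in advance. The following standard construction ensures that an edge has roughly the same position at both of its endpoints, provided that these have nearly maximum degree.

\begin{observation}\label{obs:labels}
Let $G$ be a multigraph with maximum degree $\Delta$. The edges of $G$ can be given positive integer labels so that, for every vertex $v$ and integer $j$ with $1 \le j \le \Delta$, the number $n_j(v)$ of edges at $v$ with label at most $j$ satisfies
$$
j - (\Delta+2-\deg(v)) \le n_j(v) \le j.
$$
\end{observation}
\begin{proof}
Using Euler tours, orient $G$ so that all indegrees and outdegrees are at most $\ceil{\Delta/2}$. Split each vertex into two, one taking its incoming edges and the other its outgoing edges. By K\H{o}nig's theorem, the resulting bipartite multigraph decomposes into $\ceil{\Delta/2}$ matchings. Give label $2i$ to the edges of the $i$th matching. In $G$, each label appears at most twice at $v$. Hence at most $j$ edges at $v$ have label at most $j$, and at most $2\ceil{\Delta/2}-2\floor{j/2} \le \Delta+2-j$ have a larger label.
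\end{proof}

The task of converting fractional moves into real ones is captured by an auxiliary game.

\begin{definition}
Let $D$ be a graph, whose vertices we call {\em accounts}, and let $m$ be a positive integer. The {\em rounding game} on $D$ with parameter $m$ has players {\em Proposer} and {\em Rounder}. Each account has a {\em balance}, initially $0$.

In each {\em step}, Proposer names a nonempty clique $K$ of $D$, together with a probability distribution on $[-2,2]^K$ that has finite support and mean zero. Rounder selects a vector $z$ in the support, and $z_i$ is added to the balance of $i$ for each $i \in K$. Proposer's choices may depend on all previous play, but no account may belong to the named clique in more than $m$ steps.
\end{definition}

\begin{theorem}\label{thm:rounding}
If $D$ has maximum degree at most $d$, where $d \ge 1$, then Rounder can ensure that every balance always has absolute value less than $\sqrt{8m\ln(8d)}$.
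\end{theorem}

The classical approach to such a game is to give each account an exponential weight and keep the sum of the weights from increasing~\cite{ES,Spe}. This yields a bound involving the number of accounts. In place of the sum, we use the polynomial from Shearer's form of the Lov\'asz Local Lemma~\cite{She}. The properties of it that we need are standard (see~\cite{SS}), but we include their short proofs. Harvey, Srivastava, and Vondr\'ak~\cite{HSV} used this polynomial to round variables in a deterministic algorithm for Shearer's lemma; the point here is that such rounding also works against an adaptive opponent. For a different use of the Local Lemma in games, see~\cite{Peg}.

Let $V=V(D)$. For $w \in [0,\infty)^V$ and $U \subseteq V$, let
$$
Q_U(w) = \sum_{I} (-1)^{\size{I}} \prod_{i \in I} w_i,
$$
where the sum is over all independent sets $I \subseteq U$, including the empty set. Write $N[i]$ for the closed neighborhood of $i$ in $D$. An independent set meets a clique at most once, so for every clique $K \subseteq U$,
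\begin{equation}\label{eq:clique}
Q_U(w) = Q_{U \setminus K}(w) - \sum_{i \in K} w_i \, Q_{U \setminus N[i]}(w).
\end{equation}
Call $w$ {\em safe} if $Q_U(w)>0$ for all $U \subseteq V$. Since $Q_{\{i\}}(w)=1-w_i$, every coordinate of a safe vector is less than $1$.

\begin{lemma}\label{lem:safe}
Let $D$ have maximum degree at most $d$, where $d \ge 1$.
\begin{enumerate}
\item The vector with all coordinates equal to $1/(4d)$ is safe.
\item Let $w$ be safe, and let $w' \in [0,\infty)^V$ agree with $w$ outside some clique. If $Q_V(w')>0$, then $w'$ is safe.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we show by induction on $\size{U}$ that $Q_U \ge (1-\frac{1}{2d})Q_{U \setminus \{i\}}>0$ whenever $i \in U$. Note that $Q_{\emptyset}=1$. Deleting the neighbors of $i$ from $U \setminus \{i\}$ one at a time, the induction hypothesis yields
$$
Q_{U \setminus \{i\}} \ge \left(1-\frac{1}{2d}\right)^d Q_{U \setminus N[i]} \ge \frac12 \, Q_{U \setminus N[i]} > 0.
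$$
The claim now follows from~\eqref{eq:clique} with $K=\{i\}$.

For (2), move along the line segment from $w$ to $w'$. By~\eqref{eq:clique}, the function $Q_V$ is affine on this segment, so it is positive throughout. If $w'$ is not safe, then there is a first point $x$ of the segment at which $Q_U(x)=0$ for some $U$. By continuity, $Q_W(x) \ge 0$ for all $W \subseteq V$. Hence, by~\eqref{eq:clique}, adding a vertex to $W$ never increases $Q_W(x)$. It follows that $Q_V(x) \le Q_U(x)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}.]
Let $\theta=\sqrt{\ln(8d)/(2m)}$. At any point of the game, let $s_i$ be the balance of account $i$, let $t_i$ be the number of steps so far whose clique contained $i$, and let
$$
w_i = \frac{1}{4d} \, e^{-2\theta^2 t_i} \cosh(\theta s_i).
$$
Rounder always selects a vector that maximizes the new value of $Q_V(w)$. We claim that this keeps $w$ safe. By Lemma~\ref{lem:safe}(1), it is safe initially.

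Suppose that $w$ is safe and that Proposer names a clique $K$ and a distribution. Draw $z$ from this distribution, and let $w'$ be the resulting vector of weights. Each $z_i$ lies in $[-2,2]$ and has mean zero, so convexity gives $\expect{e^{\pm\theta z_i}} \le \cosh(2\theta) \le e^{2\theta^2}$. Thus $\expect{w'_i} \le w_i$ for $i \in K$, while $w'_i=w_i$ for $i \notin K$. Since $K \subseteq N[i]$ for all $i \in K$, equation~\eqref{eq:clique} yields
$$
\expect{Q_V(w')} = Q_{V \setminus K}(w) - \sum_{i \in K} \expect{w'_i} Q_{V \setminus N[i]}(w) \ge Q_V(w) > 0.
$$
Rounder's selection therefore has $Q_V(w')>0$, and $w'$ is safe by Lemma~\ref{lem:safe}(2).

Consequently $w_i<1$ at all times. Using $t_i \le m$ and $\cosh y \ge e^{\size{y}}/2$, we obtain
$$
\size{s_i} < \frac{\ln(8d)+2\theta^2m}{\theta} = \sqrt{8m\ln(8d)},
$$
as required.
\end{proof}

\section{Fractional moves and Maker's strategy}\label{sec:strategy}

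For the rest of the paper, $G$ is a multigraph with maximum degree $\Delta$ in which every list has size at least $1.98\Delta$. We assume that $\Delta$ is sufficiently large. Asymptotic notation refers to $\Delta \to \infty$ and is uniform over all multigraphs, lists, and plays of the game. Call an edge {\em thin} if at most $10^{-10}\Delta$ edges join its endpoints. Maker's aim is to prevent any thin edge from being blocked.

The plan is as follows. An edge $e=uv$ can be blocked only if almost every color at $u$ lies in $L(e) \setminus C(v)$. Maker colors a positive fraction of the edges at each vertex early, while many colors are still available, and spreads her choices evenly. When the load of $v$ becomes large, only a few neighbors $u$ can have all of these choices concentrated in $L(e) \setminus C(v)$, and Maker has time to color the edges leading to them. This outline, including the use of a random endpoint and a random color, follows Keusch~\cite{Keu}. Here the random choices are replaced by fractional ones, which are rounded using Theorem~\ref{thm:rounding}. The exceptional edges are handled by a version of Kierstead's activation strategy~\cite{Kie}.

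Fix labels as in Observation~\ref{obs:labels}, and call an edge {\em early} if its label is at most $\Delta/4$. Each vertex is incident to at most $\Delta/4$ early edges.

\begin{definition}
Maker uses two kinds of {\em fractional moves}, each with a real counterpart.

When Breaker colors an edge, Maker imagines giving half of a {\em token} to each of its endpoints. In reality, she gives a whole token to one of them. The {\em token discrepancy} $T(v)$ is the real number of tokens given to $v$ minus the imagined number.

When Maker colors an early edge whose set of available colors is $A$, she imagines using each color of $A$ with weight $1/\size{A}$. In reality, she uses one color $c \in A$. The {\em error} of this move is the vector $\xi=\one_{\{c\}}-\one_A/\size{A}$, indexed by colors. The {\em color discrepancy} $X_u$ is the sum of the errors of all such moves on edges at $u$. For a set $B$ of colors, we write $X_u(B)=\sum_{c \in B}X_u(c)$.
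\end{definition}

A vertex is {\em heavy} if its load is at least $0.97\Delta$. At the moment when $v$ becomes heavy, let $C^*(v)$ be the current set $C(v)$. At the same moment, $v$ {\em flags} every uncolored thin edge $e=uv$ such that $u$ is heavy and
\begin{equation}\label{eq:flag}
X_u\big(L(e) \setminus C^*(v)\big) \ge \frac{\Delta}{1000}.
\end{equation}
A vertex is {\em busy} if it is incident to an uncolored early edge, or if some edge flagged by it is uncolored.

We can now state the strategy. If Breaker has just colored an edge, then Maker gives a token to one of its endpoints; if this endpoint is busy, she calls it $z$. In all other cases, she lets $z$ be any busy vertex. She then makes one of three types of move.
\begin{itemize}
\item An {\em early move}: if $z$ is incident to an uncolored early edge, then Maker colors one with least label among those at $z$.
\item A {\em repair move}: if $z$ is incident to no uncolored early edge, then Maker {\em visits} $z$. On visiting a vertex $v$, she picks an uncolored edge $e=uv$ flagged by $v$. If $e$ is not yet {\em marked} and some edge flagged by $u$ is uncolored, then she marks $e$ and visits $u$. Otherwise, she gives $e$ any available color and her turn ends.
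\item An {\em idle move}: if no vertex is busy, then Maker gives any uncolored edge any available color.
\end{itemize}
Initially no edges are marked, and marks are never removed, so every repair move terminates.

It remains to say how Maker chooses the recipient of a token and the color in an early move. She does so by playing as Rounder in an imagined rounding game. For an edge $e=uv$, let $Y_{e,v}$ be the vector that agrees with $X_u$ on $L(e)$ and is zero elsewhere. There are three kinds of accounts, each {\em attached} to one or two vertices of $G$.
\begin{enumerate}[(a)]
\item For each vertex $v$, an account attached to $v$ records $T(v)$.
\item For each vertex $v$ and edge $e=uv$, an account attached to $u$ records $X_u(L(e))$.
\item For each vertex $v$ and pair of edges $e=uv$ and $e'=u'v$ with $u \ne u'$, an account attached to $u$ and $u'$ records the total change in $\ip{Y_{e,v}}{Y_{e',v}}$ caused by early moves on edges containing exactly one of $u$ and $u'$.
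\end{enumerate}
Two accounts are adjacent in $D$ if they are attached to a common vertex or to adjacent vertices. At most $\Delta^2+1$ accounts are attached to any vertex, so $D$ has maximum degree at most $2(\Delta+1)(\Delta^2+1) \le \Delta^4$.

Each of Maker's choices concerns an edge $xy$: either the edge just colored by Breaker or the edge of her early move. She imagines that Proposer names the clique of all accounts attached to $x$ or $y$, along with the distribution of the changes in their balances under a uniformly random choice of endpoint or available color. She then makes a choice that produces the vector selected by Rounder in Theorem~\ref{thm:rounding}.

These distributions have mean zero. Indeed, in a token step the changes are $\pm 1/2$ with equal probability or are zero, and in an early move each change is a linear function of $\xi$. Every edge of $G$ gives rise to at most one step, so we may take $m=2\Delta$. Thus, provided that all proposed changes lie in $[-2,2]$, every balance stays below
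$$
\lambda = \sqrt{16\Delta\ln(8\Delta^4)} = o(\Delta)
$$
in absolute value. We verify this proviso together with the basic properties of the early moves.

\begin{lemma}\label{lem:early}
All proposed changes lie in $[-2,2]$, and the following hold throughout the game for every vertex $u$ and positive integer $j \le \Delta/4$.
\begin{enumerate}
\item If some edge at $u$ with label at most $j$ is uncolored, then $u$ has load at most $2j+\Delta/4+2\lambda$. In particular, all early edges at a heavy vertex are colored.
\item If $u$ is heavy, then Maker has made at least $(n_j(u)-2\lambda-2)/3$ early moves on edges at $u$ with label at most $j$.
\item We have $\|X_u\|_\infty \le 1$ and $\|X_u\|_2^2 \le \Delta/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of steps in the rounding game. Suppose that all changes proposed so far lie in $[-2,2]$, so that all balances so far have been bounded by $\lambda$. We show that (1)--(3) hold up to the present moment, and that the next step is also legal.

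Suppose that some edge at $u$ with label at most $j$ is uncolored. Let $a$ be the number of early moves made on edges at $u$ with label at most $j$, and let $b$ be the number of edges at $u$ colored by Breaker. At least $b-1$ of Breaker's moves at $u$ have been followed by a complete turn of Maker, and in those turns $u$ received at least $(b-1)/2-\lambda$ tokens. Each such token led to one of the $a$ early moves. Hence
\begin{equation}\label{eq:share}
b \le 2a+2\lambda+1.
\end{equation}
Since $a \le j-1$, we have $b \le 2j+2\lambda$. The vertex $u$ has always been busy, so Maker has made no idle moves. Moreover, no edge at $u$ can be flagged before $u$ is heavy. Thus, up to and including any move that makes $u$ heavy, all of Maker's edges at $u$ are early, and the load of $u$ is at most $2j+2\lambda+\Delta/4 \le 0.76\Delta$. It follows that $u$ has not become heavy, and (1) holds. In particular, flagged edges are never early, so Maker colors early edges only in early moves.

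For (2), we may assume that $n_j(u)>0$. By (1), all edges at $u$ with label at most $j$ have been colored. Applying~\eqref{eq:share} just before the last of them was colored gives $n_j(u) \le a+b+1 \le 3a+2\lambda+2$.

For (3), note that by (1), every early move had at least $1.98\Delta-2(0.76\Delta) \ge \Delta/4$ available colors. There are at most $\Delta/4$ early moves at $u$, so each color has total imagined weight at most $1$ at $u$. Each color is also really used at most once at $u$, so $\|X_u\|_\infty \le 1$. Every error satisfies $\|\xi\|_1 \le 2$, and hence $\|X_u\|_2^2 \le \|X_u\|_1 \le \Delta/2$.

Finally, consider the next step. An account of type (a) or (b) changes by at most $1$. By (3), an account of type (c) changes by at most $\|\xi\|_1 \le 2$. This completes the induction.
\end{proof}

\section{Graphs of large maximum degree}\label{sec:large}

We now show that the strategy succeeds. There are three things to check: few edges are flagged, flagged edges get colored in time, and a thin edge that is never flagged cannot be blocked. The first holds because the color discrepancies of the neighbors of a vertex are nearly orthogonal, so few of them can correlate with any one set of colors.

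\begin{lemma}\label{lem:few}
Each vertex flags at most $\Delta/5000$ edges.
\end{lemma}
\begin{proof}
Let $k=2 \cdot 10^6$. Flagged edges are thin and $k \cdot 10^{-10}\Delta=\Delta/5000$, so it suffices to show that the edges flagged by a vertex $v$ lead to fewer than $k$ distinct neighbors.

Suppose instead that $v$ flags edges $e_i=u_iv$ for $1 \le i \le k$, where the $u_i$ are distinct. Let $Y_i$ be the value of $Y_{e_i,v}$ at the moment when $v$ becomes heavy. The accounts of type (b) give $X_{u_i}(L(e_i)) \le \lambda$, so by~\eqref{eq:flag},
\begin{equation}\label{eq:correlated}
\ip{Y_i}{\one_{C^*(v)}} = X_{u_i}(L(e_i)) - X_{u_i}\big(L(e_i) \setminus C^*(v)\big) \le \lambda - \frac{\Delta}{1000}.
\end{equation}

For $i \ne j$, let $\mu_{ij}$ be the number of early edges joining $u_i$ and $u_j$. An early move on such an edge changes each of $Y_{e_i,v}$ and $Y_{e_j,v}$ by at most $2$ in $\ell_1$-norm. By Lemma~\ref{lem:early}(3), it therefore changes their inner product by at most $4$. All other changes in this inner product are recorded by an account of type (c), so $\ip{Y_i}{Y_j} \le \lambda+4\mu_{ij}$. Since $\sum_{j \ne i}\mu_{ij} \le \Delta/4$ and $\|Y_i\|_2^2 \le \Delta/2$, we have
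$$
\Big\| \sum_{i=1}^k Y_i \Big\|_2^2 \le \frac{3k\Delta}{2}+k^2\lambda.
$$
Summing~\eqref{eq:correlated} over $i$ and applying the Cauchy--Schwarz inequality, with $\size{C^*(v)} \le \Delta$, now yields
$$
k^2\left(\frac{\Delta}{1000}-\lambda\right)^2 \le \Delta\left(\frac{3k\Delta}{2}+k^2\lambda\right).
$$
After division by $k^2\Delta^2$, this becomes $10^{-6} \le 0.75 \cdot 10^{-6}+o(1)$, which is false for large $\Delta$.
\end{proof}

The load of a heavy vertex can grow through Breaker's moves, and also through repairs made on behalf of its neighbors. The marks ensure that both kinds of growth advance its own repairs.

\begin{lemma}\label{lem:repair}
If some edge flagged by $v$ is uncolored, then $v$ has load less than $0.98\Delta$.
\end{lemma}
\begin{proof}
Let $r=\Delta/5000$. Every visit to $v$ marks or colors an edge flagged by $v$, so by Lemma~\ref{lem:few} there are at most $2r$ visits to $v$ in the entire game.

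We count the edges at $v$ that have been colored since $v$ became heavy. Throughout this period, some edge flagged by $v$ was uncolored, so Maker made no idle moves. By Lemma~\ref{lem:early}(1), she also made no early moves at $v$.

Suppose that Breaker colored $b$ edges at $v$ during the period. At least $b-1$ of these moves have been followed by a complete turn of Maker. Since $T(v)$ changed by at most $2\lambda$, the vertex $v$ received at least $(b-1)/2-2\lambda$ tokens in those turns. Each of them led to a visit to $v$. Hence $b \le 4r+4\lambda+1$.

Now consider Maker's repair moves on edges at $v$. At most $r$ of these edges were flagged by $v$. Any other such edge was flagged only by its other endpoint. Because $v$ had an uncolored flagged edge, Maker could color it only after marking it, and marking it led to a visit to $v$. Thus there are at most $2r$ edges of this kind.

In total, the load of $v$ is at most $\ceil{0.97\Delta}+7r+4\lambda+1=(0.9714+o(1))\Delta$.
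\end{proof}

For the last part, we compare the real and fractional colors at one endpoint of a blocked edge.

\begin{lemma}\label{lem:thin}
When Maker follows the strategy of Section~\ref{sec:strategy}, no thin edge is ever blocked.
\end{lemma}
\begin{proof}
Suppose that the game ends with a thin edge $e=uv$ blocked, and let $C(u)$ and $C(v)$ refer to the final position. We have $L(e) \subseteq C(u) \cup C(v)$, so both $u$ and $v$ have load at least $0.98\Delta$. By symmetry, we may assume that $u$ became heavy no later than $v$. We show that $v$ flagged $e$, which contradicts Lemma~\ref{lem:repair}.

Let $B=L(e) \setminus C^*(v)$. Every color of $B$ lies in $C(u)$ or is among the at most $0.03\Delta$ colors of $C(v) \setminus C^*(v)$. Moreover, $B \cap C(u)$ contains $L(e) \setminus C(v)$, which has size at least $0.98\Delta$. Hence
\begin{equation}\label{eq:B}
\size{B \cup C(u)} \le 1.03\Delta \qquad \text{and} \qquad \size{C(u) \setminus B} \le 0.02\Delta.
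\end{equation}

Thus few of the real colors at $u$ lie outside $B$. We claim that the fractional moves put noticeably more weight there. Consider an early move on an edge $uw$ with label $j$, and let $A$ be its set of available colors. By Lemma~\ref{lem:early}(1), the load of $w$ just before this move was at most $2j+\Delta/4+2\lambda$. Together with~\eqref{eq:B}, this gives
$$
\size{A \setminus B} \ge 1.98\Delta-1.03\Delta-\left(2j+\frac{\Delta}{4}+2\lambda\right) = 0.7\Delta-2(j+\lambda).
$$
Since $\size{A \cap B} \le 1.03\Delta$, it follows that
\begin{equation}\label{eq:weight}
\frac{\size{A \setminus B}}{\size{A}} \ge f\left(\frac{j+\lambda}{\Delta}\right), \qquad \text{where } f(x)=\frac{0.7-2x}{1.73-2x}.
\end{equation}
The function $f$ is smooth, positive, decreasing, and concave on $[0,0.3]$.

List the early moves at $u$ in nondecreasing order of label. Let the $i$th have label $j_i$, set of available colors $A_i$, and real color $c_i$. Since $\deg(u) \ge 0.98\Delta$, Observation~\ref{obs:labels} and Lemma~\ref{lem:early}(2) show that for every positive integer $j \le \Delta/4$, at least $(j-0.02\Delta-2\lambda-4)/3$ of these moves have label at most $j$. Therefore, for $1 \le i \le (0.23\Delta-3\lambda)/3$, the $i$th move exists and
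$$
j_i \le 0.02\Delta+3i+3\lambda.
$$
Summing~\eqref{eq:weight} over these values of $i$, we obtain
$$
\sum_i \frac{\size{A_i \setminus B}}{\size{A_i}} \ge \frac{\Delta}{3}\int_{0.02}^{0.25} f(x) \, dx - o(\Delta).
$$
Now $f(0.02)=66/169>0.39$ and $f(0.25)=20/123>0.16$. By concavity, the integral exceeds $0.23(0.39+0.16)/2=0.06325$. Thus the sum is at least $0.021\Delta$ for large $\Delta$.

The colors $c_i$ are distinct members of $C(u)$, so by~\eqref{eq:B} at most $0.02\Delta$ of them lie outside $B$. Consequently,
$$
X_u(B) = \sum_i \left(\one_B(c_i)-\frac{\size{A_i \cap B}}{\size{A_i}}\right) = \sum_i \frac{\size{A_i \setminus B}}{\size{A_i}} - \size{\{i : c_i \notin B\}} \ge \frac{\Delta}{1000}.
$$
By Lemma~\ref{lem:early}(1), the vector $X_u$ has not changed since $u$ became heavy. Hence~\eqref{eq:flag} held when $v$ became heavy, and $v$ flagged $e$, as claimed.
\end{proof}

The main results follow quickly.

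\begin{proof}[Proof of Theorem~\ref{thm:main}.]
In a graph with maximum degree at least $10^{10}$, every edge is thin. By Lemma~\ref{lem:thin}, no edge is ever blocked, so Maker wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}.]
If $\mu$ edges join the endpoints of $e$, then $e$ shares an endpoint with at most $2(\Delta-\mu)+\mu-1=2\Delta-\mu-1$ other edges. When $e$ is not thin, this is less than $(2-10^{-10})\Delta \le \size{L(e)}$, so $e$ cannot be blocked however the game is played. Lemma~\ref{lem:thin} covers the thin edges, and again Maker wins.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conjecture}.]
Let $\Delta_0 \ge 2 \cdot 10^{10}$ be large enough for Theorem~\ref{thm:multi}, let $c=1/\Delta_0$, and let $\Delta=\Delta(G)$. If $\Delta<\Delta_0$, then $\cg(G) \le 2\Delta-1 \le (2-c)\Delta$. Otherwise,
$$
\cg(G) \le (2-10^{-10})\Delta+1 \le (2-10^{-10}+c)\Delta \le (2-c)\Delta,
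$$
and the conjecture is proved.
\end{proof}

\end{document}
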